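\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\V}{\mathcal V}
\newcommand{\oB}{\overline B}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Backward Harnack inequality: a short proof]{Non-divergence form
parabolic equations built on H\"ormander vector fields: A short proof of the
backward Harnack inequality and related boundary estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider nonnegative solutions of $\sum a_{ij}(x,t)X_iX_ju-\p_tu=0$ in a
cylinder over an NTA domain, where the $X_i$ are H\"ormander vector fields and
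the coefficients are H\"older continuous. We give short proofs of three
theorems of Frentz, Garofalo, G\"otmark, Munive and Nystr\"om: 1) the backward
Harnack inequality; 2) the H\"older continuity of quotients up to the lateral
boundary; 3) the doubling property of parabolic measure. In each case we combine
one barrier estimate with Harnack chains and sum a geometric series. We do not
pass through boundary H\"older decay, the Carleson estimate or the
elliptic-type Harnack inequality, and the first two results do not use the
exterior corkscrew condition.
\end{abstract}

\maketitle

\section{Introduction}\label{S:i}

Fix a bounded domain $\Om\subset\Rn$ and a number $T>0$, and write
$\Om_T=\Om\times(0,T)$ and $S_T=\p\Om\times(0,T)$. The subject of this note is
the behavior near $S_T$ of nonnegative solutions of
\begin{equation}\label{Hu}
Hu=\sum_{i,j=1}^m a_{ij}(x,t)X_iX_ju-\p_tu=0 .
\end{equation}
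The $X_i$ are smooth vector fields whose Lie algebra has rank $n$ at every
point. We denote their Carnot-Carath\'eodory distance by $d$, its open balls by
$B(x,r)$, and we put $d_p(x,t,y,s)=(d(x,y)^2+|t-s|)^{1/2}$. The matrix
$\{a_{ij}\}$ is real and symmetric, its eigenvalues lie in a fixed interval
$[\lambda^{-1},\lambda]$, and its entries are H\"older continuous on $\R^{n+1}$
with respect to $d_p$.

The domain $\Om$ is NTA with respect to $d$, with parameters $M$ and $r_0$, see
Definition \ref{D:NTA}. We write $A_r(x_0)$ for an interior corkscrew point at
$x_0\in\p\Om$, and $\omega^{(x,t)}$ for the $H$-parabolic measure of $\Om_T$.
Further,
\begin{gather*}
C_r(x,t)=B(x,r)\times(t-r^2,t+r^2),\qquad C_r^-(x,t)=B(x,r)\times(t-r^2,t),\\
\Delta(x,t,r)=S_T\cap C_r(x,t),\qquad A_r(x_0,t_0)=(A_r(x_0),t_0).
\end{gather*}
We prove the following results, which are due to Frentz, Garofalo, G\"otmark,
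Munive and Nystr\"om \cite[Theorems 1.1--1.3]{FGGMN}.

\begin{thrm}[Backward Harnack inequality]\label{T:back}
Suppose that $u\ge0$ solves \eqref{Hu} in $\Om_T$ and vanishes continuously on
$S_T$. Let $\delta>0$, let $(x_0,t_0)\in S_T$ with $t_0\ge\delta^2$, and let
$0<r\le\min\{r_0,\sqrt{t_0}/2\}$. Then
\[
u\le c\,u(A_r(x_0,t_0))\quad\text{in }\Om_T\cap C_{r/4}(x_0,t_0),
\]
where $c=c(H,M,r_0,\diam\Om,\delta)$.
\end{thrm}

\begin{thrm}[H\"older continuity of quotients]\label{T:quotients}
Let $(x_0,t_0)\in S_T$ and $0<r<\frac12\min\{r_0,\sqrt{t_0},\sqrt{T-t_0}\}$.
Suppose that $u,v\ge0$ solve \eqref{Hu} in $\Om_T$ and vanish continuously on
$\Delta(x_0,t_0,2r)$, and that $u(A_r(x_0),t_0-r^2)>0$. Then $v/u$ is H\"older
continuous on the closure of $\Om_T\cap C_r^-(x_0,t_0)$, with an exponent that
depends only on $H,M,r_0$.
\end{thrm}

\begin{thrm}[Doubling property]\label{T:doubling}
Let $(x_0,t_0)$ and $r$ be as in Theorem \ref{T:quotients}, and let $K\ge1$. If
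$(x,t)\in\Om_T$, $t-t_0\ge16r^2$ and $d(x,x_0)\le K\sqrt{t-t_0}$, then
\[
\omega^{(x,t)}(\Delta(x_0,t_0,2r))\le c\,\omega^{(x,t)}(\Delta(x_0,t_0,r)).
\]
Here $c=c(H,M,r_0,K)$ if $t-t_0\le r_0^2$. For later times $c$ may also depend
on $\diam\Om$.
\end{thrm}

These statements differ from those of \cite{FGGMN} in three respects. Theorem
\ref{T:back} allows a larger range of $t_0$ and $r$, and its constant does not
depend on $T$. The positivity hypothesis in Theorem \ref{T:quotients} is left
implicit in \cite{FGGMN}; without it the quotient is undefined at a point of
the set in question. Finally, the doubling constant is stated in \cite{FGGMN}
without reference to $\diam\Om$, but the proof given there covers only
$t-t_0\le(\nu r_0)^2$ with $\nu<1$. We obtain such a constant on all of that
range. For later times we do not remove the dependence on $\diam\Om$.

For uniformly parabolic equations in Lipschitz cylinders, the backward Harnack
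inequality was found by Fabes, Garofalo and Salsa \cite{FGS} in the case of
divergence form and time-independent coefficients. Time-dependent coefficients
were treated by Fabes and Safonov \cite{FS} and by Fabes, Safonov and Yuan
\cite{FSY}, and the doubling property by Safonov and Yuan \cite{SY}; see also
the survey \cite{S}. The paper \cite{FGGMN} carries this method over to
\eqref{Hu}, and further subelliptic results can be found in \cite{CG},
\cite{Mu}, \cite{FG}. More recently, De Silva and Savin \cite{DS1}, \cite{DS2}
gave short proofs of the boundary comparison principle, and Hara \cite{Ha} gave
an axiomatic elliptic version. The parabolic comparison theorem of \cite{DS2}
is derived from a Carleson estimate and involves two reference points separated
by a time lag. The point of Theorem \ref{T:back} is to remove that lag.

The proof of Theorem \ref{T:back} in \cite{FGGMN}, which follows \cite{FSY},
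builds on a growth lemma and on Harnack chains. From these it derives in turn
H\"older decay at the boundary, the Carleson estimate, an elliptic-type Harnack
inequality and a localization lemma for wide cylinders, and it ends by
selecting an extremal scale. We show that these five steps can be dropped. We
apply the growth lemma with a ball \emph{inside} $\Om$ instead of outside, and
keep the values on that ball as an additive term. The result is a linear
recursion
\[
\sup_{Q_{q\rho}}w^+\le\kappa\sup_{Q_\rho}w^++\sup_{G_\rho}w^+ .
\]
Here $Q_\rho$ is a cylinder of height $\rho^2$, and $G_\rho$ is the part of its
\emph{bottom} that is far from $\p\Om$. Thus $G_\rho$ lies in the past, where
the ordinary Harnack inequality controls a nonnegative solution. The factor
$\kappa<1$ does not depend on the ratio $q$, whereas Harnack chains cost a
factor $q^{-\gamma}$ per scale. If $q$ is close to $1$ the recursion can
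therefore be summed, and this gives the theorem.

Several ingredients are borrowed. Lemma \ref{L:chain} is standard. Lemma
\ref{L:growth} is a growth lemma in the sense of Landis \cite{L}, and barriers
like ours occur in \cite[Lemma 3.3]{FGGMN}. The idea of playing the polynomial
loss of Harnack chains against a faster decay comes from \cite{FS},
\cite{FSY}, and a ratio of scales close to $1$ is used in
\cite[Lemma 4.4]{SY}. Decay produced by an interior region on which a solution
has a sign is exploited in \cite{FSY}, \cite{DS1}, \cite{DS2}. The iteration
toward a fixed time in the proof of Theorem \ref{T:back} is akin to that of
\cite{CFMS}, and the repeated subtraction in Lemma \ref{L:comp} is a relative
of the box argument of Bass and Burdzy \cite{BB} and Aikawa \cite{A}. The
oscillation argument for Theorem \ref{T:quotients} is classical, see \cite{JK},
\cite{FSY}. Our contribution is the reduction of all three theorems to the
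recursion above.

Section \ref{S:prelim} lists the facts that we quote. They are the interior
theory of \cite{BBLU} and, for the definition of $\omega^{(x,t)}$ only, the
solvability of the Dirichlet problem. Section \ref{S:basic} contains the chain
lemma and the recursion. Theorems \ref{T:back} and \ref{T:quotients} are proved
in Section \ref{S:back}, and Theorem \ref{T:doubling} in Section
\ref{S:doubling}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
We adopt the standing assumption of \cite{BBLU} and \cite{FGGMN} that
$\sum X_i^2$ is the Laplacian outside a fixed compact set. The distance $d$ is
a length metric that induces the Euclidean topology. For all $x$ and $r$ one
has $|B(x,2r)|\le C|B(x,r)|$, see \cite{NSW}, \cite{BBLU}. We write $\oB(x,r)$
for closed balls, $w^+=\max\{w,0\}$, and
\[
h(x)=d(x,\Rn\setminus\Om).
\]
A constant is \emph{structural} if it depends only on $H$, $M$ and $r_0$. The
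letter $C\ge1$ denotes structural constants, and $C_\Lambda\ge1$ denotes
constants that also depend on $\Lambda$. Both may change from line to line.

A \emph{solution} is a continuous function that has continuous Lie derivatives
$X_iw$, $X_iX_jw$, $\p_tw$ and satisfies $Hw=0$. For a closed cylinder $Q$ we
write $w\in\V(Q)$ if $w$ is a solution near $Q\cap(\Om\times\R)$ and its
extension by zero outside $\Om\times\R$ is continuous on $Q$. Such functions
are always extended in this way. They may change sign.

\subsection{The Cauchy problem}
By \cite{BBLU}, the operator $H$ has a fundamental solution $\Gamma$ such that,
for $0<t-s=\sigma^2\le r_0^2$,
\[
\frac{e^{-Cd(x,\xi)^2/\sigma^2}}{C|B(x,\sigma)|}\le\Gamma(x,t,\xi,s)\le
\frac{Ce^{-d(x,\xi)^2/(C\sigma^2)}}{|B(x,\sigma)|}.
\]
If $f$ is bounded and continuous, then
$P_sf(x,t)=\int\Gamma(x,t,\xi,s)f(\xi)\,d\xi$ is a solution for $t>s$ and takes
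the initial values $f$ continuously. Sum the upper bound over dyadic annuli,
integrate the lower bound over a ball, and use the doubling of Lebesgue
measure. This gives a structural $C_0\ge2$ such that, for $s,t,\sigma$ as above
and $d(p,x)\le2\sigma$,
\begin{equation}\label{gauss}
\int_{\Rn}\Gamma(x,t,\xi,s)\Big(1+\frac{d(x,\xi)}{\sigma}\Big)d\xi\le C_0,
\qquad
\int_{B(p,\sigma/4M)}\Gamma(x,t,\xi,s)\,d\xi\ge\frac2{C_0}.
\end{equation}

\subsection{The Harnack inequality and the maximum principle}
We take two more results from \cite{BBLU}. The first is the interior Harnack
inequality: if $0<\sigma\le r_0$ and $u\ge0$ is a solution in
$\oB(x,\sigma)\times[t-\sigma^2,t]$, then
\begin{equation}\label{harnack}
u(y,t-\sigma^2/2)\le Cu(x,t)\quad\text{for }d(x,y)\le\sigma/2.
\end{equation}
The second is the weak maximum principle: if $D$ is bounded and open, a
solution in $D\times(s,t)$ that is continuous on the closure attains its
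maximum on the bottom or on the lateral boundary.

\subsection{NTA domains}
A ball $B$ of radius $r$ in $\Om$ is \emph{$M$-non-tangential} if
$r/M<d(B,\p\Om)<Mr$. On such a ball $r/M<h<(M+2)r$. A \emph{Harnack chain} from
$x$ to $y$ is a finite sequence of such balls in which the first contains $x$,
the last contains $y$, and consecutive balls meet.

\begin{dfn}[\cite{JK}, \cite{CG}]\label{D:NTA}
The domain $\Om$ is NTA with parameters $M\ge1$ and $r_0>0$ if the following
conditions hold.
\begin{itemize}
\item[(i)] For $x_0\in\p\Om$ and $0<r\le r_0$ there is $A_r(x_0)\in\Om$ with
$d(A_r(x_0),x_0)\le r$ and $d(A_r(x_0),\p\Om)>r/M$.
\item[(ii)] There is a point of $\Rn\setminus\Om$ with the same two properties.
\item[(iii)] If $h(x),h(y)>\epsilon$ and $d(x,y)<\Lambda\epsilon$, there is a
Harnack chain from $x$ to $y$ whose number of balls is bounded in terms of
$\Lambda$, independently of $\epsilon$.
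\end{itemize}
\end{dfn}

As is customary, dependence on $M$ includes dependence on the bound in (iii).
Condition (ii) plays no role in Sections \ref{S:basic} and \ref{S:back}.

For $x\in\Om$ and $0<\sigma\le r_0$ we set $p_\sigma(x)=x$ if $h(x)\ge\sigma$.
Otherwise we set $p_\sigma(x)=A_\sigma(\bar x)$, where $\bar x$ is a boundary
point nearest to $x$. In both cases
\begin{equation}\label{cork}
d(p_\sigma(x),x)\le2\sigma,\qquad h(p_\sigma(x))\ge\sigma/M.
\end{equation}

\subsection{The Dirichlet problem}
By (ii) and the cone criterion of Uguzzoni \cite[Theorem 4.1]{U}, every
continuous $f$ on the parabolic boundary $\p_p\Om_T$ is the boundary value of a
unique solution in $\Om_T$. The probability measure $\omega^{(x,t)}$ is defined
by the requirement that this solution be $\int f\,d\omega^{(x,t)}$.

\section{Basic estimates}\label{S:basic}

We begin with the usual consequence of Harnack chains. Note that the exponent
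does not depend on $\Lambda$.

\begin{lemma}\label{L:chain}
There is a structural $\gamma\ge1$ with the following property. Let
$\Lambda\ge1$, $0<\rho\le r_0$ and $\alpha,\beta\in(0,1]$, and suppose that
\[
d(x,y)\le\Lambda\rho,\quad \rho^2/\Lambda\le t-s\le\Lambda\rho^2,\quad
h(x)\ge\alpha\rho,\quad h(y)\ge\beta\rho .
\]
If $u\ge0$ is a solution in
$(\Om\cap B(x,C_\Lambda\rho))\times[s-\rho^2/\Lambda,t]$, then
\[
u(y,s)\le C_\Lambda(\alpha\beta)^{-\gamma}u(x,t).
\]
\end{lemma}

\begin{proof}
We first show that $u(y,s)\le C_\Lambda u(x,t)$ when $h(x),h(y)\ge\rho/\Lambda$.
There is a curve from $y$ to $x$ of length at most $C_\Lambda\rho$ on which
$h\ge\rho/C_\Lambda$. Indeed, if $h(x)\ge3\Lambda\rho$, any curve of length
less than $2\Lambda\rho$ will do. Otherwise the radii in the chain given by
(iii) are all comparable to $\rho$, and we take a curve through the centers of
its balls. Divide the curve and the interval $[s,t]$ into $k$ equal parts, and
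put $\sigma^2=2(t-s)/k$. For $k=k(\Lambda)$ large, each arc is shorter than
$\sigma/2$, while $\sigma<\rho/C_\Lambda$ and $\sigma^2\le\rho^2/\Lambda$. It
remains to apply \eqref{harnack} $k$ times.

In general, put $\rho_j=2^{-j-1}\rho/\sqrt\Lambda$ and $x^j=p_{\rho_j}(x)$. By
\eqref{cork}, the first case applies at scale $\rho_j$ with $4M$ in place of
$\Lambda$. It gives a structural $N=2^\gamma\ge2$ such that
\[
u(x^j,t-\rho_j^2)\le Nu(x^{j+1},t-\rho_{j+1}^2).
\]
Let $j\ge0$ be the least integer with $2^{-j}\le\alpha$. Then $x^j=x$, and the
first case also gives $u(x,t-\rho_j^2)\le Nu(x,t)$. Hence
\[
u(x^0,t-\rho_0^2)\le N^{j+1}u(x,t)\le N^2\alpha^{-\gamma}u(x,t).
\]
In the same way, $u(y,s)\le N^2\beta^{-\gamma}u(y^0,s+\rho_0^2)$ with
$y^0=p_{\rho_0}(y)$. Finally, the first case at scale $\rho$, with $4M\Lambda$
in place of $\Lambda$, gives
$u(y^0,s+\rho_0^2)\le C_\Lambda u(x^0,t-\rho_0^2)$.
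\end{proof}

The next lemma is the only place where the fundamental solution is used. Put
\[
L=C_0^4,\qquad \kappa=1-C_0^{-2}.
\]

\begin{lemma}\label{L:growth}
Let $x\in\Om$, $0<\sigma\le r_0$, $Q=\oB(x,L\sigma)\times[t-\sigma^2,t]$ and
$w\in\V(Q)$. If $d(p,x)\le2\sigma$, then
\begin{equation}\label{growth0}
w(x,t)\le\kappa\sup_Qw^++\sup_{B(p,\sigma/2M)}w^+(\cdot,t-\sigma^2).
\end{equation}
In particular, the choice $p=p_\sigma(x)$ gives
\begin{equation}\label{growth}
w(x,t)\le\kappa\sup_Qw^+
+\sup\big\{w^+(y,t-\sigma^2): d(x,y)\le3\sigma,\ h(y)\ge\sigma/2M\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ and $b$ be the first and the second supremum in \eqref{growth0}. Choose
a continuous $\psi$ with $0\le\psi\le1$ that equals $1$ on $B(p,\sigma/4M)$ and
$0$ outside $B(p,\sigma/2M)$. Put $\phi=\min\{1,d(x,\cdot)/(L\sigma)\}$ and
$P=P_{t-\sigma^2}$, and consider the solution
\[
\Phi=b+S\big(1-C_0^{-1}P\psi+C_0P\phi\big).
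\]
We compare $w$ with $\Phi$ in $(\Om\cap B(x,L\sigma))\times(t-\sigma^2,t)$. On
the bottom, $\Phi\ge b+S(1-\psi)\ge w$. By \eqref{gauss} we have
$P\psi\le C_0$, so $\Phi\ge SC_0P\phi\ge0$, and hence $\Phi\ge w$ over $\p\Om$.
If $d(x,y)=L\sigma$, then $\phi\ge1/2$ on $B(y,\sigma)$. The second bound in
\eqref{gauss}, with $y$ in place of both $x$ and $p$, then gives
$P\phi(y,\cdot)\ge1/C_0$ on $(t-\sigma^2,t]$, so that $\Phi\ge S\ge w$ there.
The maximum principle and \eqref{gauss} now yield
\[
w(x,t)\le\Phi(x,t)\le b+S\big(1-2C_0^{-2}+C_0^2/L\big)=b+\kappa S.\qedhere
\]
\end{proof}

We now fix the ratio of consecutive scales. Define the structural constants
$q\in(0,1)$, $K_0$ and $\epsilon$ by
\begin{equation}\label{q}
\kappa=q^{2\gamma},\qquad K_0=\frac{L}{1-q},\qquad
\epsilon=\frac{\sqrt{1-q^2}}{2M},
\end{equation}
and set
\begin{align*}
Q_\rho(x,t)&=\oB(x,K_0\rho)\times[t-\rho^2,t],\\
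G_\rho(x,t)&=\{(y,t-\rho^2)\in Q_\rho(x,t): h(y)\ge\epsilon\rho\}.
\end{align*}
We omit $(x,t)$ from the notation when no confusion can arise.

\begin{lemma}\label{L:rec}
If $0<\rho\le r_0$ and $w\in\V(Q_\rho)$, then
\[
\sup_{Q_{q\rho}}w^+\le\kappa\sup_{Q_\rho}w^++\sup_{G_\rho}w^+ .
\]
\end{lemma}

\begin{proof}
Let $(y,s)\in Q_{q\rho}$ with $y\in\Om$, and define $\sigma>0$ by
$s-\sigma^2=t-\rho^2$. Then $\sqrt{1-q^2}\,\rho\le\sigma\le\rho$, so
$\sigma/2M\ge\epsilon\rho$. Since $K_0q+L=K_0$, we also have
$\oB(y,L\sigma)\times[s-\sigma^2,s]\subset Q_\rho$. Apply \eqref{growth} at
$(y,s)$.
\end{proof}

\section{Proof of Theorem \ref{T:back} and Theorem \ref{T:quotients}}
\label{S:back}

Summing the recursion gives a local estimate that serves for both theorems.

\begin{lemma}\label{L:local}
Let $0<\rho\le R\le r_0$ and $(x,t)\in\Om_T$ with $t>2R^2$. Suppose that
$u\ge0$ is a solution in $\Om_T$ and that $u\in\V(Q_R(x,t))$. If
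$(p,s)\in\Om_T$ satisfies $d(p,x)\le2\rho$, $h(p)\ge\rho/M$ and
$|s-t|\le\rho^2/2$, then
\[
\sup_{Q_\rho}u\le Cu(p,s)+C(\rho/R)^{2\gamma}\sup_{Q_R}u .
\]
\end{lemma}

\begin{proof}
Put $\rho_k=q^{-k}\rho$, and let $J$ be the largest integer with $\rho_J\le R$.
For $1\le k\le J$, the set $G_{\rho_k}$ precedes $(p,s)$ by a time between
$\rho_k^2/2$ and $3\rho_k^2/2$. Moreover $h(p)\ge q^k\rho_k/M$. Lemma
\ref{L:chain} at scale $\rho_k$, with $\Lambda=K_0+2$, therefore gives
$u\le Cq^{-k\gamma}u(p,s)$ on $G_{\rho_k}$. By Lemma \ref{L:rec},
\[
\sup_{Q_{\rho_{k-1}}}u\le\kappa\sup_{Q_{\rho_k}}u+Cq^{-k\gamma}u(p,s).
\]
Iteration yields
\[
\sup_{Q_\rho}u\le\kappa^J\sup_{Q_R}u
+C\sum_{k\ge1}\kappa^{k-1}q^{-k\gamma}\,u(p,s).
\]
Since $\kappa=q^{2\gamma}$, the series converges and
$\kappa^J=(\rho/\rho_J)^{2\gamma}\le C(\rho/R)^{2\gamma}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:back}}
Put $R=\min\{r_0,\sqrt{t_0}/2\}\ge r$ and $U=u(A_r(x_0,t_0))$, and fix
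$(x,t)\in\Om_T\cap C_{r/4}(x_0,t_0)$. By the maximum principle, the finite
function $\mu(s)=\sup_\Om u(\cdot,s)$ is nonincreasing on $(0,T)$. The cylinder
$Q_R(x,t)$ lies above the time $t_0-2R^2$. Lemma \ref{L:local} with $\rho=r$
and $(p,s)=A_r(x_0,t_0)$ thus gives
\begin{equation}\label{b1}
u(x,t)\le CU+C(r/R)^{2\gamma}\mu(t_0-2R^2).
\end{equation}

To bound the last term, let
\[
\tau=t_0-3R^2\ge R^2,\qquad \tau_k=\tau+q^{2k}R^2,\qquad
\Lambda=3+\frac{\diam\Om}{\min\{r_0,\delta/2\}} .
\]
Lemma \ref{L:chain} at scale $R$ shows that
$u(y,\tau_{k+1})\le C_\Lambda q^{-k\gamma}(R/r)^\gamma U$ whenever
$h(y)\ge\epsilon q^kR$. Apply \eqref{growth} at every point of
$\Om\times\{\tau_k\}$ with $\sigma^2=\tau_k-\tau_{k+1}$. Since
$\sigma/2M=\epsilon q^kR$, we obtain
\[
\mu(\tau_k)\le\kappa\,\mu(\tau_{k+1})+C_\Lambda q^{-k\gamma}(R/r)^\gamma U .
\]
We iterate this inequality. As $\kappa^k\mu(\tau_k)\le\kappa^k\mu(\tau)\to0$
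and $\sum\kappa^kq^{-k\gamma}<\infty$, the result is
\[
\mu(t_0-2R^2)=\mu(\tau_0)\le C_\Lambda(R/r)^\gamma U .
\]
Inserting this in \eqref{b1} gives $u(x,t)\le C_\Lambda U$. \hfill$\Box$

\subsection{Proof of Theorem \ref{T:quotients}}
We need one more lemma, in which the recursion is run toward small scales.
Given $(x,t)$ with $x\in\Om$, we write $Z_\rho=(p_\rho(x),t-\rho^2/2)$.

\begin{lemma}\label{L:comp}
There is a structural $C_1\ge2$ with the following property. If $x\in\Om$,
$0<\rho\le r_0$, $u,w\in\V(Q_{C_1\rho}(x,t))$ and $u\ge0$, then
\[
u(Z_\rho)\,w\le C\Big(\sup_{Q_\rho}w^+\Big)u\quad\text{in }Q_{\rho/4}.
\]
\end{lemma}

\begin{proof}
Put $S=\sup_{Q_\rho}w^+$ and $U=u(Z_\rho)$, and fix $(y,s)\in Q_{\rho/4}$. Let
$Q^k$ and $G^k$ denote the sets $Q_{q^k\rho/4}(y,s)$ and $G_{q^k\rho/4}(y,s)$.
They lie in $Q_\rho(x,t)$, at times between $t-\rho^2/8$ and $t$. If $C_1$ is
large, Lemma \ref{L:chain} applies at scale $\rho$ with $\Lambda=K_0+2$. It
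gives a structural $C_2$ such that $C_2u\ge q^{k\gamma}U$ on $G^k$ for all
$k\ge0$. Define
\[
w_0=Uw,\qquad w_{k+1}=w_k-C_2Sq^{k\gamma}u .
\]
We claim that $w_k\le\kappa^kSU$ in $Q^k$. This is clear for $k=0$. If it holds
for $k$, then $w_{k+1}\le\kappa^kSU$ in $Q^k$, and on $G^k$ we have
$w_{k+1}\le(\kappa^k-q^{2k\gamma})SU=0$. Lemma \ref{L:rec} then gives the claim
for $k+1$. Evaluating at $(y,s)$ and letting $k\to\infty$, we obtain
$Uw(y,s)\le C_2S(1-q^\gamma)^{-1}u(y,s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:quotients}]
By continuity, $u(A_r(x_0),t_1)>0$ for some $t_1\in(0,t_0-r^2)$. Lemma
\ref{L:chain} then shows that $u>0$ in $\Om\times(t_1,T)$. Let
$E=\Om_T\cap C_r^-(x_0,t_0)$. Fix $R\le r_0$ so small that the cylinders
$Q_{C_1R}(x,t)$, $(x,t)\in E$, all lie in one compact subset of
$C_{2r}(x_0,t_0)\cap(\Rn\times(t_1,T))$.

Let $(x,t)\in E$. In this proof, $c$ and $\rho_*$ denote positive constants
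that may depend on $u$, $v$ and $R$, but not on $(x,t)$ or $\rho$. By
compactness, $u,v\le c$ in $Q_R$ and $u(Z_R)\ge1/c$. Hence $0\le v/u\le c$ in
$Q_{R/4}\cap\Om_T$, by Lemma \ref{L:comp}. For $\rho\le R/2$, Lemma
\ref{L:chain} applied to the points $Z_R$ and $Z_\rho$ gives
$\rho^\gamma\le cu(Z_\rho)$. By Lemma \ref{L:local}, therefore,
$\sup_{Q_\rho}u\le(C+c\rho^\gamma)u(Z_\rho)$. So there is
$\rho_*\le R/(4C_1)$ such that
\begin{equation}\label{b2}
\sup_{Q_\rho}u\le Cu(Z_\rho)\quad\text{for }0<\rho\le\rho_*,
\end{equation}
with a structural $C$.

Let $\osc(\rho)$ be the oscillation of $v/u$ in $Q_\rho\cap\Om_T$. Fix
$\rho\le\rho_*$, and let $\ell_-$ and $\ell_+$ be the infimum and the supremum
of $v/u$ in $Q_{C_1\rho}\cap\Om_T$. The functions $v-\ell_-u$ and $\ell_+u-v$
are nonnegative members of $\V(Q_{C_1\rho})$, and their sum is
$\osc(C_1\rho)\,u$. One of them, call it $f$, thus satisfies
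$f(Z_\rho)\ge\frac12\osc(C_1\rho)u(Z_\rho)$. Lemma \ref{L:comp} with $(f,u)$ in
place of $(u,w)$, together with \eqref{b2}, gives
\[
f(Z_\rho)\,u\le Cu(Z_\rho)\,f\quad\text{in }Q_{\rho/4}.
\]
Hence $f/u\ge\osc(C_1\rho)/(2C)$ in $Q_{\rho/4}\cap\Om_T$, and so
\[
\osc(\rho/4)\le\Big(1-\frac1{2C}\Big)\osc(C_1\rho).
\]
It follows that $\osc(\rho)\le c\rho^\eta$ for $\rho\le\rho_*$, with a
structural $\eta>0$. If two points of $E$ are at $d_p$-distance $\rho$, the
earlier one lies in the cylinder $Q_\rho$ of the later one. Since $v/u$ is also
bounded on $E$, it is uniformly $\eta$-H\"older continuous on $E$, and it
extends to the closure with the same modulus.
\end{proof}

\section{Proof of Theorem \ref{T:doubling}}\label{S:doubling}

We repeat the subtraction argument of Lemma \ref{L:comp}, this time moving
toward large scales.

Choose continuous functions $f,g:\R^{n+1}\to[0,1]$ as follows. The function $f$
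equals $1$ on $C_{2r}(x_0,t_0)$ and has compact support in
$C_{3r}(x_0,t_0)\cap(\Rn\times(0,\infty))$. The function $g$ equals $1$ on
$C_{r/2}(x_0,t_0)$ and has compact support in $C_r(x_0,t_0)$. Let $v$ and $u$
be the solutions in $\Om_T$ with boundary values $f$ and $g$. Then
\[
\omega^{(x,t)}(\Delta(x_0,t_0,2r))\le v(x,t),\qquad
u(x,t)\le\omega^{(x,t)}(\Delta(x_0,t_0,r)),
\]
so it suffices to prove that $v(x,t)\le cu(x,t)$. Both functions vanish for
small times, and we extend them by zero to solutions in
$\Om\times(-\infty,T)$. They vanish at all times up to $t_*=t_0-9r^2$.

We may assume that $t-t_0\le r_0^2/2$. Indeed, Definition \ref{D:NTA} remains
valid when $M$ and $r_0$ are multiplied by a common factor greater than $1$.
The factor $2$ takes care of the range $t-t_0\le r_0^2$. A factor depending on
$\diam\Om/r_0$ takes care of the range $t-t_0\le D^2$, where
$D=\diam\Om+2r_0$. At the time $t_0+D^2$ the estimate then holds in all of
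$\Om$, and the maximum principle extends it to later times, as in
\cite[Remark 1.1]{SY}.

\smallskip
\emph{Step 1: a lower bound for $u$.} Let $\sigma=r/(4L)$. Apply
\eqref{growth0} to $1-u$ at the point $A_\sigma(x_0,t_0)$, taking for $p$ an
exterior corkscrew point for $x_0$ at scale $\sigma$. The cylinder involved
lies in $C_{r/2}(x_0,t_0)$, and $B(p,\sigma/2M)$ does not meet $\Om$. Hence
$u(A_\sigma(x_0,t_0))\ge1-\kappa$. By Lemma \ref{L:chain},
\begin{equation}\label{d1}
u(y,s)\ge C_\Lambda^{-1}(r/\rho)^\gamma
\end{equation}
whenever $(y,s)\in\Om_T$, $r\le\rho\le r_0$, $h(y)\ge\rho/\Lambda$,
$d(y,x_0)\le\Lambda\rho$ and $\rho^2/\Lambda\le s-t_0\le\Lambda\rho^2$.

\smallskip
\emph{Step 2: subtraction.} Put $\rho_k=q^{-k}\sqrt{18}\,r$ and
$s_k=t_*+\rho_k^2$, so that $s_0=t_0+9r^2$ and
$\rho_k^2/2\le s_k-t_0\le\rho_k^2$. We use only indices with $s_k\le t$, and
for these $\rho_k^2\le2(t-t_0)\le r_0^2$. Define
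\begin{align*}
E_k&=\{(y,s): s\le t,\ \text{and}\ s\ge s_k\ \text{or}\
d(y,x_0)\ge K_0\rho_k\},\\
F_k&=\{(y,s_k): d(y,x_0)\le(K_0+3)\rho_{k+1},\ h(y)\ge\epsilon\rho_{k+1}\}.
\end{align*}
The supports of $f$ and $g$ do not meet $E_k$. So $u$ and $v$ belong to $\V(Q)$
for every closed cylinder $Q\subset E_k$. By \eqref{d1}, there is a structural
$C_3$ such that $C_3u\ge q^{k\gamma}$ on $F_k$. Define
\[
w_0=v,\qquad w_{k+1}=w_k-C_3q^{k\gamma}u .
\]
We claim that $w_k\le\kappa^k$ in $E_k$. This is clear for $k=0$. If it holds
for $k$, then $w_{k+1}\le\kappa^k$ in $E_k$ and $w_{k+1}\le0$ on $F_k$. Let
$(y,s)\in E_{k+1}$ with $y\in\Om$. There are three cases.

\begin{itemize}
\item[(a)] Let $s\le s_{k+1}$ and $d(y,x_0)\ge K_0\rho_{k+1}$. Apply
\eqref{growth} with $\sigma=\rho_{k+1}$. The cylinder lies in $E_k$, because
$(K_0-L)\rho_{k+1}=K_0\rho_k$. On its bottom $w_{k+1}=0$, because
$s-\sigma^2\le t_*$. Hence $w_{k+1}(y,s)\le\kappa^{k+1}$.
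\item[(b)] Let $s=s_{k+1}$ and $d(y,x_0)<K_0\rho_{k+1}$. Apply \eqref{growth}
with $\sigma^2=s_{k+1}-s_k=(1-q^2)\rho_{k+1}^2$. The cylinder lies in $E_k$,
and the last supremum is taken over a subset of $F_k$. Again
$w_{k+1}(y,s)\le\kappa^{k+1}$.
\item[(c)] Let $s>s_{k+1}$. By (a) and (b), the bound holds on all of
$\Om\times\{s_{k+1}\}$. The maximum principle extends it to $(y,s)$.
\end{itemize}
This proves the claim.

\smallskip
\emph{Step 3: conclusion.} Let $R=\sqrt{t-t_0}/2\ge2r$, and let $k$ be the
largest index with $s_k\le t-R^2$. It exists because $t-R^2\ge t_0+12r^2$. Then
$Q_R(x,t)\subset E_k$. Moreover $\rho_{k+1}>R$, so $q^k\le Cr/R$. Put
$\rho=R/C_1$. The point $Z_\rho=(p_\rho(x),t-\rho^2/2)$ satisfies the
conditions of \eqref{d1} at scale $R$, with $\Lambda$ depending only on $K$ and
on structural constants. Hence $u(Z_\rho)\ge q^{k\gamma}/C_K$. Lemma
\ref{L:comp} now gives
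\[
w_k(x,t)\le C_K\kappa^kq^{-k\gamma}u(x,t)\le C_Ku(x,t).
\]
Since $v\le w_k+C_3(1-q^\gamma)^{-1}u$, we conclude that
$v(x,t)\le C_Ku(x,t)$. \hfill$\Box$

\begin{thebibliography}{FGGMN}

\bibitem[A]{A} H. Aikawa, \emph{Boundary Harnack principle and Martin boundary
for a uniform domain}, J. Math. Soc. Japan \textbf{53} (2001), 119--145.

\bibitem[BB]{BB} R. F. Bass and K. Burdzy, \emph{A boundary Harnack principle
in twisted H\"older domains}, Ann. of Math. \textbf{134} (1991), 253--276.

\bibitem[BBLU]{BBLU} M. Bramanti, L. Brandolini, E. Lanconelli and
F. Uguzzoni, \emph{Non-divergence equations structured on H\"ormander vector
fields: heat kernels and Harnack inequalities}, Mem. Amer. Math. Soc.
\textbf{204} (2010), no. 961.

\bibitem[CFMS]{CFMS} L. Caffarelli, E. Fabes, S. Mortola and S. Salsa,
\emph{Boundary behavior of nonnegative solutions of elliptic operators in
divergence form}, Indiana Univ. Math. J. \textbf{30} (1981), 621--640.

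\bibitem[CG]{CG} L. Capogna and N. Garofalo, \emph{Boundary behavior of
nonnegative solutions of subelliptic equations in NTA domains for
Carnot-Carath\'eodory metrics}, J. Fourier Anal. Appl. \textbf{4} (1998),
403--432.

\bibitem[DS1]{DS1} D. De Silva and O. Savin, \emph{A short proof of boundary
Harnack principle}, J. Differential Equations \textbf{269} (2020), 2419--2429.

\bibitem[DS2]{DS2} D. De Silva and O. Savin, \emph{On the parabolic boundary
Harnack principle}, arXiv:2105.05692.

\bibitem[FGS]{FGS} E. B. Fabes, N. Garofalo and S. Salsa, \emph{A backward
Harnack inequality and Fatou theorem for nonnegative solutions of parabolic
equations}, Illinois J. Math. \textbf{30} (1986), 536--565.

\bibitem[FS]{FS} E. B. Fabes and M. V. Safonov, \emph{Behavior near the
boundary of positive solutions of second order parabolic equations},
J. Fourier Anal. Appl. \textbf{3} (1997), 871--882.

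\bibitem[FSY]{FSY} E. B. Fabes, M. V. Safonov and Y. Yuan, \emph{Behavior near
the boundary of positive solutions of second order parabolic equations. II},
Trans. Amer. Math. Soc. \textbf{351} (1999), 4947--4961.

\bibitem[FGGMN]{FGGMN} M. Frentz, N. Garofalo, E. G\"otmark, I. Munive and
K. Nystr\"om, \emph{Non-divergence form parabolic equations associated with
non-commuting vector fields: Boundary behavior of nonnegative solutions},
arXiv:1008.5082.

\bibitem[FG]{FG} M. Frentz and E. G\"otmark, \emph{Boundary behavior of
subelliptic parabolic equations on time-dependent domains}, arXiv:1301.5176.

\bibitem[Ha]{Ha} T. Hara, \emph{Boundary Harnack principle for abstract
supersolutions on uniform domains}, arXiv:2611.01586.

\bibitem[JK]{JK} D. S. Jerison and C. E. Kenig, \emph{Boundary behavior of
harmonic functions in non-tangentially accessible domains}, Adv. Math.
\textbf{46} (1982), 80--147.

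\bibitem[L]{L} E. M. Landis, \emph{Second order equations of elliptic and
parabolic type}, Transl. Math. Monogr. \textbf{171}, Amer. Math. Soc., 1998.

\bibitem[Mu]{Mu} I. H. Munive, \emph{Boundary behavior of non-negative
solutions of the heat equation in sub-Riemannian spaces}, arXiv:1005.4239.

\bibitem[NSW]{NSW} A. Nagel, E. M. Stein and S. Wainger, \emph{Balls and
metrics defined by vector fields I: Basic properties}, Acta Math. \textbf{155}
(1985), 103--147.

\bibitem[S]{S} M. V. Safonov, \emph{Estimates near the boundary for solutions
of second order parabolic equations}, Doc. Math., Extra Vol. ICM I (1998),
637--647.

\bibitem[SY]{SY} M. V. Safonov and Y. Yuan, \emph{Doubling properties for
second order parabolic equations}, Ann. of Math. \textbf{150} (1999), 313--327.

\bibitem[U]{U} F. Uguzzoni, \emph{Cone criterion for non-divergence equations
modeled on H\"ormander vector fields}, Lect. Notes Semin. Interdiscip. Mat.
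\textbf{6} (2007), 227--241.

\end{thebibliography}

\end{document}
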